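\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\eps}{\epsilon}

\title[Many peaks in convex domains]{Solutions of the Gelfand equation in uniformly convex domains may have arbitrarily many peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $3\le n\le 9$ and every $k$, we construct a smooth uniformly convex domain in $\R^n$ in which the Dirichlet problem for $-\Delta u=e^u$ has a positive solution with a superlevel set of at least $k$ components. The same holds in every dimension $n\ge3$ for $(1+u)^p$, whenever $p$ lies strictly between the Sobolev and Joseph--Lundgren exponents. For these model equations, convexity of the domain therefore implies neither connectedness of the superlevel sets nor any bound on the number of critical points. Each peak adds exactly one to the Morse index. The proof locates a fold on the branch of solitary waves in a round cylinder. It then shows, by a Pohozaev identity, that the energy of these waves is not quasiconvex under suitable deformations of the cross-section.
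\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded smooth convex domain, and let $u$ be a classical solution of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We ask how much of the simple shape of $\Omega$ passes to the sets $\{u>t\}$.

These sets are convex for the planar torsion function \cite{ML}, for the first eigenfunction \cite{BL}, and for every solution in a ball \cite{GNN}. Their convexity was recently proved for all solutions of the planar Lane--Emden problem \cite{BCDT,CLPZZ}. Lions \cite{L81} suggested that it should hold in general. Hamel, Nadirashvili and Sire \cite{HNS} disproved this with specially built nonlinearities. Zhang \cite{Z}, answering a question of Brezis \cite{B}, then showed that convexity can fail for the stable solution with $f(u)=e^u$ or $f(u)=(1+u)^p$.

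Zhang's solutions still have a single peak, because stable solutions in convex planar domains have exactly one critical point \cite{CC,DGM}. This weaker property has been observed in many other settings. It holds for all solutions in convex domains with $n$ orthogonal planes of symmetry \cite{GNN}; see also \cite{DJJY}. Grossi and Takahashi \cite{GT} showed that convexity excludes multi-bubble solutions for the planar Liouville equation and for several nearly critical problems. The many-peak solutions of \cite{GG,DG} live in nonconvex domains. For $n\ge10$, Wang, Wei, Wu and Yang \cite{WWWY} recently found extremal solutions with several blow-up points in uniformly convex domains. Their convex nonlinearity equals $e^u$ for large $u$, but it is part of the construction. So the following question remains for the model equations themselves.

\smallskip
{\it Does a solution of $-\Delta u=e^u$ or $-\Delta u=(1+u)^p$ in a convex domain, say in $\R^3$, always have a single peak?}
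\smallskip

We show that it does not, and that the number of peaks can be arbitrarily large.

\subsection{The supercritical range}

Let $p_{JL}(n)=\infty$ for $n\le10$, and $p_{JL}(n)=1+4/(n-4-2\sqrt{n-1})$ for $n\ge11$.

\begin{definition}
Let $n\ge3$. We call $f$ \emph{admissible} if either
$$
f(u)=e^u\ \text{ and }\ n\le 9,\qquad\text{or}\qquad f(u)=(1+u)^p\ \text{ and }\ \frac{n+2}{n-2}<p<p_{JL}(n).
$$
\end{definition}

These are the cases in which the radial solution curve in the ball has infinitely many turning points \cite{JL}.

\subsection{Main theorem}

A bounded smooth domain is \emph{uniformly convex} if all principal curvatures of its boundary are positive. The \emph{Morse index} of a solution is the number of negative Dirichlet eigenvalues of $-\Delta-f'(u)$, counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $f$ be admissible and let $k\ge2$. There exist a bounded smooth uniformly convex domain $\Omega\subset\R^n$, a number $t_0>0$, and open sets $U_1,\dots,U_k\subset\Omega$ with disjoint closures, with the following property. For every $\mathcal A\subset\{1,\dots,k\}$, problem \eqref{eq:main} has a classical solution $u_{\mathcal A}$ of Morse index $\#\mathcal A$ such that
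$$
\{u_{\mathcal A}>t_0\}\subset\bigcup_{i\in\mathcal A}U_i,\qquad \{u_{\mathcal A}>t_0\}\cap U_i\ne\emptyset\quad\text{for every }i\in\mathcal A .
$$
\end{theorem}

\begin{corollary}\label{cor:model}
Let $f$ be admissible, $\lambda>0$ and $k\ge2$. There is a bounded smooth uniformly convex domain in which the Dirichlet problem for $-\Delta u=\lambda f(u)$ has
\begin{enumerate}[(i)]
\item a positive solution with at least $k$ local maxima, lying in different components of one superlevel set;
\item a positive solution of Morse index two with a disconnected superlevel set;
\item at least $k$ different positive solutions of Morse index one.
\end{enumerate}
In particular, this applies to the Gelfand problem $-\Delta u=\lambda e^u$ in $\R^3$.
\end{corollary}

The solutions with several peaks are unstable. We do not decide whether the \emph{minimal} solution for $e^u$ in a convex domain of $\R^3$ has a unique critical point. The method also does not cover $e^u$ for $n\ge10$, or subcritical powers.

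\subsection{Mechanism of the construction}

We take from \cite{Z} the idea of placing a slowly varying convex channel near a fold. There the fold belongs to the cross-section. Here the cross-sections stay away from their fold, and we use a fold of solitary waves.

Write $x=(y,z)\in\R^{n-1}\times\R$. A cylinder $K\times\R$ may carry a \emph{pulse}: a solution that rises above the stable solution of $K$ and returns to it as $z\to\pm\infty$. Let $J(K)$ be its excess energy. In a tube with slowly varying sections $K_z$, a pulse can be placed at each strict local minimum of $z\mapsto J(K_z)$. An inequality of Brunn--Minkowski type for $J$ would allow only one such minimum in a convex tube. We show that no such inequality holds.

First, the pulses in round cylinders have a fold. Second, we deform the ball in a direction $a$. If $J$ is not stationary along the resulting set of folds, then the level curves of $J$ in the plane of size and shape have arbitrarily large curvature near that set. On the side of index one, this curvature has the sign that convexity of the tube requires. Hence there is a uniformly convex tube along a piece of which $J$ is \emph{constant}. A small perturbation creates as many minima as we wish.

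The main difficulty is to show that $J$ is not stationary, since neither the pulse nor the kernel at the fold is explicit. Let $g(z)$ be the boundary gradient of the round pulse and $\bar g$ its limit at infinity. For deformations of high angular frequency, the question reduces to the variation through the fold of
$$
\int_\R(g-\bar g)\,dz\Big/\int_\R(g^2-\bar g^2)\,dz .
$$
We write this variation as a product of two factors. One is nonzero by a nodal argument. The other is nonzero by a Pohozaev identity, because $f$ is not critical.

\subsection*{Organization}

Section~\ref{sec:prelim} studies pulses in cylinders, finds the fold, and analyzes the level curves of $J$. Section~\ref{sec:construction} builds the domains, glues the pulses, and proves the results above.

\section{Preliminaries}\label{sec:prelim}

From now on $f$ is admissible and $F(u)=\int_0^uf$. We set $m=n-1$, $r=|y|$ and $\theta=y/r$. We denote by $B$ the unit ball of $\R^m$, and put $\Cyl=B\times\R$ and $\sigma=|S^{m-1}|$. Two known results are used.

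\begin{theorem}[\cite{JL,CR}; see also \cite{Dup}]\label{thm:background}
There is $\lambda^*\in(0,\infty)$ such that, for $0<\lambda<\lambda^*$, the Dirichlet problem for $-\Delta_y u=\lambda f(u)$ in $B$ has a minimal solution $\bar u_\lambda$. It is radial, and it is the only stable classical solution. The first eigenvalue $\nu_\lambda$ of $-\Delta_y-\lambda f'(\bar u_\lambda)$ is positive. As $\lambda\uparrow\lambda^*$, the functions $\bar u_\lambda$ stay bounded and $\nu_\lambda\to0$.
\end{theorem}

\begin{theorem}[\cite{DF,Fa}]\label{thm:liouville}
If $3\le n\le9$, then $-\Delta w=e^w$ has no classical solution in $\R^n$ of finite Morse index. If $\frac{n+2}{n-2}<p<p_{JL}(n)$, then $-\Delta w=w^p$ has no positive classical solution in $\R^n$ of finite Morse index.
\end{theorem}

To express scale invariance, let $\gamma(u)=\gamma_0+\gamma_1u$, where $(\gamma_0,\gamma_1)=(2,0)$ for the exponential and $\gamma_0=\gamma_1=2/(p-1)$ for the power. Then
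\begin{equation}\label{eq:scaling}
\gamma f'=(2+\gamma_1)f,\qquad n-2-2\gamma_1>0 .
\end{equation}

\subsection{Pulses in the round cylinder}

For $0<\lambda<\lambda^*$ we consider bounded classical solutions of
\begin{equation}\label{eq:cyl}
-\Delta u=\lambda f(u)\ \text{ in }\Cyl,\qquad u=0\ \text{ on }\partial\Cyl,\qquad u-\bar u_\lambda\to0\ \text{ uniformly as }|z|\to\infty .
\end{equation}
For the power we also require $u>-1$. A function is \emph{symmetric} if it depends only on $r$ and $|z|$. A \emph{pulse} is a symmetric solution $u>\bar u_\lambda$ of \eqref{eq:cyl} that is nonincreasing in $r$ and in $|z|$. For a pulse we write
$$
L=-\Delta-\lambda f'(u),\qquad g(z)=-u_r(1,z).
$$
The essential spectrum of $L$ on $L^2(\Cyl)$ is $[\nu_\lambda,\infty)$.

\begin{lemma}\label{lem:basic}
Every solution $u\ne\bar u_\lambda$ of \eqref{eq:cyl} is a translate of a pulse. For a pulse the following hold.
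\begin{enumerate}[(i)]
\item The function $u-\bar u_\lambda$ and its derivatives decay exponentially, and $g'(z)<0$ for $z>0$.
\item On functions odd in $z$, $L$ is nonnegative, with kernel spanned by $u_z$.
\item On functions with zero mean over the spheres $|y|=r$, $L$ is positive.
\item The lowest eigenvalue of $L$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=u-\bar u_\lambda$. Convexity of $f$ gives $(-\Delta-\lambda f'(\bar u_\lambda))v\ge0$, so $v>0$ by the maximum principle. Let $\varphi>0$ solve $(-\Delta_y-\lambda f'(\bar u_\lambda)-\nu_\lambda/2)\varphi=0$ in $B$, with $\varphi=1$ on $\partial B$. If $\delta^2\le\nu_\lambda/4$, then $\varphi e^{-\delta|z|}$ is a supersolution of $L$ wherever
\begin{equation}\label{eq:tail}
\lambda f'(u)\le\lambda f'(\bar u_\lambda)+\nu_\lambda/4 .
\end{equation}
So the maximum principle holds at both ends of the cylinder. It follows that $v$ and all elements of $\ker L$ decay exponentially, and elliptic estimates give the same for their derivatives.

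The maximum principle at the ends also allows moving planes in the $z$-direction \cite{GNN,BN}. After a translation, $u$ is therefore even in $z$, with $u_z<0$ for $z>0$. Every bounded positive solution in $\Cyl$ is radial in $y$, with $u_r<0$ for $r>0$, by \cite[Theorem 1.1]{BCN}. Hopf's lemma applied to $u_z$ gives $g'<0$ for $z>0$.

The function $-u_z$ is a positive Dirichlet eigenfunction of $L$ on $\{z>0\}$, with eigenvalue zero. This proves (ii). Since $u_z$ changes sign in $\Cyl$, it also proves (iv).

For (iii) it suffices to treat spherical harmonics of degree one. The function $-u_{y_1}$ is a positive solution of $Lw=0$ in $\Cyl\cap\{y_1>0\}$, so $L\ge0$ there. A Dirichlet kernel element on this half-cylinder would have one sign. Green's formula excludes it, because $-u_{y_1}>0$ on the curved part of the boundary.
\end{proof}

If $G(z)$ is a quantity computed from a pulse, we write $\bar G$ for the same quantity computed from $\bar u_\lambda$, and set
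$$
[G]:=\int_\R\bigl(G(z)-\bar G\bigr)\,dz .
$$
Hopf's lemma gives $g>\bar g>0$, so $[g^2]>0$.

\begin{lemma}\label{lem:pohozaev}
Every pulse satisfies
$$
\sigma\Bigl(\gamma_0[g]-\tfrac12[g^2]\Bigr)=(n-2-2\gamma_1)\int_\Cyl u_z^2>0 .
$$
\end{lemma}

\begin{proof}
Put $D=[\int_B|\nabla_yu|^2]$, $\Phi=[\int_B\lambda F(u)]$ and $E=\int_\Cyl u_z^2$. The quantity $\int_B(\frac12|\nabla_yu|^2-\lambda F(u)-\frac12u_z^2)$ does not depend on $z$. Hence $2\Phi=D-E$.

Multiply the equation by $y\cdot\nabla_yu$, integrate over $\{|z|<h\}$, subtract the same identity for $\bar u_\lambda$, and let $h\to\infty$. This gives
$$
\tfrac\sigma2[g^2]=m\Phi-\tfrac{m-2}2D-\tfrac m2E=D-mE .
$$
By \eqref{eq:scaling}, $\gamma f-2(1+\gamma_1)F$ is constant. The multiplier $\gamma(u)$ therefore gives
$$
\gamma_0\sigma[g]+\gamma_1(D+E)=2(1+\gamma_1)\Phi,
$$
that is, $\gamma_0\sigma[g]=D-(1+2\gamma_1)E$. Subtract the two identities.
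\end{proof}

\subsection{The fold}

The use of Theorem~\ref{thm:liouville} to force turning points follows Dancer's work on bounded domains \cite{Da}. We first produce pulses of index one.

\begin{lemma}\label{lem:existence}
For every $\lambda<\lambda^*$ close enough to $\lambda^*$, there is a pulse of Morse index one.
\end{lemma}

\begin{proof}
Write $\bar u=\bar u_\lambda$ and $\nu=\nu_\lambda$. Constants in this proof are uniform for $\lambda$ near $\lambda^*$. The equation for $v=u-\bar u$ is
$$
-\Delta v-\lambda f'(\bar u)v=G(y,v):=\lambda\bigl(f(\bar u+v)-f(\bar u)-f'(\bar u)v\bigr).
$$
Fix $1<\beta<\min\{2,\frac{n+2}{n-2}\}$. For a small $v_1>0$ we have $cv^2\le G\le Cv^2$ and $vG_v\ge\beta G$ on $[0,v_1]$. Redefine $G$ as $0$ for $v<0$, and as
$$
G(y,v_1)+\beta^{-1}v_1G_v(y,v_1)\bigl((v/v_1)^\beta-1\bigr)\qquad\text{for }v>v_1 .
$$
The new $G$ is $C^1$, has subcritical growth, and satisfies $vG_v\ge\beta G$ everywhere.

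The form $Q(v)=\int(|\nabla v|^2-\lambda f'(\bar u)v^2)$ satisfies $Q(v)\ge c\nu\|v\|_{H^1}^2$. The energy $\frac12Q(v)-\int_\Cyl\int_0^vG$ is invariant under translations in $z$. By the standard concentration-compactness argument \cite{L84,SW}, it has a minimizer $v$ on its Nehari manifold. This minimizer is a positive solution of Morse index one.

To bound its energy, let $\psi=e(y)\chi(\sqrt\nu z)$. Here $e$ is the first eigenfunction in $B$, with maximum one, and $\chi$ is a fixed cutoff. For $0<A\le v_1$, the energy of $A\psi$ is at most $C\nu^{1/2}A^2-c\nu^{-1/2}A^3$. Along a ray the energy first increases and then decreases, so for small $\nu$ its maximum is at most $C\nu^{5/2}$. Hence
$$
\bigl(\tfrac12-\tfrac1{\beta+1}\bigr)Q(v)\le C\nu^{5/2},\qquad \|v\|_{H^1}^2\le C\nu^{3/2}.
$$
Subcritical regularity shows that $v\to0$ at infinity and that $\|v\|_\infty<v_1$ for small $\nu$. Thus $\bar u+v$ solves \eqref{eq:cyl}, and Lemma~\ref{lem:basic} applies.
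\end{proof}

\begin{lemma}\label{lem:compact}
Let $u_j$ be pulses of Morse index one, with parameters $\lambda_j\to\lambda_0\in[0,\lambda^*)$. Then $\lambda_0>0$, and a subsequence converges to a pulse $u_0$ of Morse index one. For some $\delta>0$, the functions $\cosh(\delta z)(u_j-\bar u_{\lambda_j})$ converge uniformly with all derivatives.
\end{lemma}

\begin{proof}
Let $M_j=u_j(0)=\max u_j$ and $\eps_j^{-2}=\lambda_jf'(M_j)$. Since $u_j$ is unstable, $\eps_j^{-2}$ is at least the first Dirichlet eigenvalue of $B$.

Suppose that $\eps_j\to0$ along a subsequence. Consider $u_j(\eps_jx)-M_j$ for the exponential, and $(1+u_j(\eps_jx))/(1+M_j)$ for the power. A subsequence converges locally to an entire solution of $-\Delta w=e^w$, or to a positive entire solution of $-\Delta w=w^p/p$. The limit has Morse index at most one, contrary to Theorem~\ref{thm:liouville}. So $\eps_j$ is bounded above and below by positive constants. For the exponential this bounds $\Delta u_j$, and hence $M_j$.

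We shall use the following remark twice. If a bounded solution in $\Cyl$ is monotone in $|z|$ and has finite Morse index, then its limit as $z\to\infty$ is a \emph{stable} solution in $B$. Otherwise the far translates of one test function would give infinite index.

For the power, suppose that $M_j\to\infty$. A subsequence of $u_j/M_j$ converges locally to a positive Dirichlet solution of $-\Delta w=cw^p$ in $\Cyl$, with $c>0$. Positive Dirichlet solutions of this equation in $B$ are unstable. By the remark, $w\to0$ as $|z|\to\infty$, and the decay is then exponential. Since $p$ is supercritical, this contradicts Pohozaev's identity in the star-shaped domain $\Cyl$.

So $M_j$ is bounded, and therefore $\lambda_0>0$. A subsequence converges locally to a solution $u_0$ of index at most one. By the remark and Theorem~\ref{thm:background}, $u_0$ tends to $\bar u_{\lambda_0}$ at infinity. Monotonicity in $|z|$ then shows that \eqref{eq:tail} holds for all large $j$ outside a fixed compact set. This gives uniform exponential decay, and hence the stated convergence. Finally $u_0\ne\bar u_{\lambda_0}$, since otherwise $u_j$ would be stable for large $j$.
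\end{proof}

We call a pulse \emph{degenerate} if $\ker L$ contains a nonzero symmetric function. The next proof combines a nodal argument with dilations, in the manner of Lin \cite{Lin}.

\begin{lemma}\label{lem:transversal}
Let $u$ be a degenerate pulse of Morse index one. Then the symmetric kernel is spanned by one function $\phi$. With $\dot g:=-\phi_r(1,\cdot)$, the sign of $\phi$ can be chosen so that
\begin{equation}\label{eq:transversal}
\frac{2\lambda}\sigma\int_\Cyl f(u)\phi=\int_\R g\dot g\,dz=\gamma_0\int_\R\dot g\,dz>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\ne0$ be a symmetric kernel element. We have $L(x\cdot\nabla u)=2\lambda f(u)$ and, by \eqref{eq:scaling}, $L(x\cdot\nabla u+\gamma(u))=0$. On $\partial\Cyl$ these two functions equal $-g$ and $\gamma_0-g$. Green's formula gives the equalities in \eqref{eq:transversal}. It remains to show that their common value is nonzero. Since that value is linear in $\phi$, simplicity of the kernel will follow.

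Suppose that it is zero. Then $\int_0^\infty(g-c)\dot g\,dz=0$ for every constant $c$. The function $g$ is strictly decreasing on $(0,\infty)$, and $\dot g\not\equiv0$ by unique continuation. So $\dot g$ changes sign at least twice on $(0,\infty)$. We may assume that
$$
\dot g(z_1)>0,\quad\dot g(z_2)<0,\quad\dot g(z_3)>0,\qquad 0<z_1<z_2<z_3 .
$$
The function $\phi$ is a second eigenfunction in the symmetric class. By Courant's theorem, each of the sets $\{\phi>0\}$ and $\{\phi<0\}$ is connected in $\{0\le r<1,\ z\ge0\}$. We can therefore join $(1,z_1)$ to $(1,z_3)$ by a simple arc in $\{0<r<1,\ z>0\}$ on which $\phi>0$. This arc and the boundary segment between its ends enclose a bounded region. The region meets $\{\phi<0\}$ near $(1,z_2)$, so it contains all of $\{\phi<0\}$.

The odd extension in $z$ of $\min\{\phi,0\}|_{\{z>0\}}$ thus has compact support, and the quadratic form of $L$ vanishes on it. By Lemma~\ref{lem:basic}(ii) it is a nonzero multiple of $u_z$, which is impossible.
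\end{proof}

We now allow the cross-section to vary. Given $Y\in C^\infty(S^{m-1})$ and small $|a|$, put
$$
K_a=\{y:\ r<\varrho_a(\theta)\},\qquad \varrho_a=(1-2aY)^{-1/2}.
$$

\begin{lemma}\label{lem:family}
Let $u_0$ be a degenerate pulse of Morse index one, with parameter $\lambda_0$. Let $\phi$ be as in Lemma~\ref{lem:transversal}, with $\|\phi\|_{L^2}=1$. For $(s,a)$ near $(0,0)$ there is a smooth family of Dirichlet solutions
$$
-\Delta u_{s,a}=\lambda(s,a)f(u_{s,a})\quad\text{in }K_a\times\R,\qquad (\lambda(0,0),u_{0,0})=(\lambda_0,u_0).
$$
They are even in $z$ and converge exponentially to strictly stable solutions $\bar u_{s,a}$ in $K_a$. Moreover:
\begin{enumerate}[(i)]
\item The curve $a=0$ does not depend on $Y$. It consists of pulses, and it contains all pulses close to $u_0$ in the sense of Lemma~\ref{lem:compact}. The function $\lambda(\cdot,0)$ is analytic, $\lambda_s(0,0)=0$, and $\partial_su_{s,0}=\phi$ at $s=0$.
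\item If $\lambda_s(s,a)>0$, then $u_{s,a}$ has Morse index one, and the kernel of its linearization is spanned by $\partial_zu_{s,a}$. If $\lambda_s(s,a)<0$, it has Morse index two.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull $K_a$ back to $B$ by a smooth family of diffeomorphisms that is the identity at $a=0$. The stable solution of the cross-section depends smoothly on $(\lambda,a)$. Write $u$ as this solution plus $v$, where $v$ is even in $z$, vanishes on $\partial\Cyl$, and satisfies $\cosh(\delta z)v\in C^{3,1/2}(\overline\Cyl)$.

For small $\delta$, the operator $L$ is a compact perturbation of an isomorphism from this space onto the corresponding $C^{1,1/2}$ space. By Lemmas~\ref{lem:basic} and~\ref{lem:transversal}, its kernel is $\R\phi$ and its range is $\phi^\perp$. The $\lambda$-derivative of $\Delta u+\lambda f(u)$ at fixed $v$, tested against $\phi$, equals $\int f(u_0)\phi\ne0$. So the implicit function theorem solves the equation for $(\lambda,v)$ under the constraint $\int(v-v_0)\phi=s$, where $v_0=u_0-\bar u_{\lambda_0}$.

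For $a=0$ the equation is analytic in $(\lambda,v)$, and its solutions are pulses by Lemma~\ref{lem:basic}. Differentiation in $s$ gives
\begin{equation}\label{eq:ds}
L\,\partial_su=\lambda_sf(u),
\end{equation}
where $L$ is now the linearization at $u_{s,a}$. At $(0,0)$ this yields $\lambda_s=0$ and $\partial_su=\phi$, which proves (i).

By perturbation theory, $L$ has one negative eigenvalue away from zero and exactly two eigenvalues near zero. The rest of its spectrum is positive. One of the two small eigenvalues is $0$, with the odd eigenfunction $\partial_zu_{s,a}$. Let $\mu$ be the other, with an even eigenfunction $\phi_{s,a}$ close to $\phi$. Testing \eqref{eq:ds} gives
$$
\mu\int\phi_{s,a}\,\partial_su=\lambda_s\int f(u)\phi_{s,a}.
$$
Both integrals are positive near $(0,0)$. So $\mu$ has the sign of $\lambda_s$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:fold}
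There is a degenerate pulse $u_0$ of Morse index one for which $\lambda_s(\cdot,0)$ changes sign at $s=0$.
\end{proposition}

\begin{proof}
Let $\lambda_0\ge0$ be the least number such that every $\lambda\in(\lambda_0,\lambda^*)$ admits a pulse of index one. By Lemma~\ref{lem:existence}, $\lambda_0<\lambda^*$. Apply Lemma~\ref{lem:compact} to pulses $u_j$ with $\lambda_j\downarrow\lambda_0$, and let $u_0$ be the limit. If $u_0$ were not degenerate, the implicit function theorem would give pulses of index one for all $\lambda$ near $\lambda_0$. This contradicts the choice of $\lambda_0$.

So Lemma~\ref{lem:family} applies, and $u_j=u_{s_j,0}$ with $0\ne s_j\to0$. The analytic function $\lambda(\cdot,0)$ is not constant, so $\lambda_s(s,0)\ne0$ for small $s\ne0$. By Lemma~\ref{lem:family}(ii), $\lambda_s(s_j,0)>0$. If $\lambda_s(\cdot,0)$ did not change sign, all the $u_{s,0}$ would have index one, and their parameters would fill a neighborhood of $\lambda_0$. This is again a contradiction.
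\end{proof}

\subsection{The energy near the fold}

We fix the pair $(\lambda_0,u_0)$ of Proposition~\ref{prop:fold}. Let $Y$ be a spherical harmonic of degree $\ell\ge2$ with $\int Y^2=\sigma$. The function $u_{s,a}(x/\sqrt\lambda)$ solves $-\Delta u=f(u)$ in $\sqrt\lambda K_a\times\R$. Its excess energy is
$$
J(s,a)=\lambda^{\frac{n-2}2}\int_{K_a\times\R}\Bigl(\tfrac12|\nabla u_{s,a}|^2-\lambda F(u_{s,a})-\tfrac12|\nabla\bar u_{s,a}|^2+\lambda F(\bar u_{s,a})\Bigr).
$$
Apply Hadamard's formula \cite{HP} to the two rescaled solutions on $\{|z|<h\}$ and subtract. The terms on $|z|=h$ tend to zero exponentially as $h\to\infty$. The section $\sqrt\lambda K_a$ has radial function $\sqrt\lambda\varrho_a$, with logarithmic differential $d\lambda/(2\lambda)+\varrho_a^2Y\,da$. We obtain
\begin{equation}\label{eq:hadamard}
dJ=-P\,(d\lambda+q\,da),
\end{equation}
where
$$
P=\frac1{2\lambda}\int_{S^{m-1}}\mathfrak m\,d\theta,\qquad q=\frac1P\int_{S^{m-1}}\mathfrak m\,\varrho_a^2Y\,d\theta,
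$$
$$
\mathfrak m(\theta)=\tfrac12\lambda^{\frac{n-2}2}\varrho_a^m\int_\R\bigl(|\nabla u_{s,a}|^2-|\nabla\bar u_{s,a}|^2\bigr)(\varrho_a\theta,z)\,dz .
$$
Clearly $q(s,0)=0$. Since $\lambda_s(0,0)=0$, the background solution is stationary in $s$ at $(0,0)$. So \eqref{eq:transversal} gives
\begin{equation}\label{eq:Ps}
P>0\quad\text{and}\quad P_s>0\qquad\text{near }(0,0).
\end{equation}

\begin{lemma}\label{lem:twist}
If $\ell$ is large enough, then $q_{sa}(0,0)\ne0$.
\end{lemma}

\begin{proof}
Let $w(r,z)Y(\theta)$ be the $Y$-component of $\partial_au_{s,a}$ at $a=0$, the derivative being taken at fixed $x$. Put $V=\lambda f'(u_{s,0})$. Then $w$ is bounded and
$$
\mathcal L_\ell w:=-w_{rr}-\frac{m-1}rw_r-w_{zz}+\Bigl(\frac{\ell(\ell+m-2)}{r^2}-V\Bigr)w=0,\qquad w(0,z)=0,\quad w(1,z)=g(z).
$$
At $r=1$ the equation for $u_{s,0}$ gives $u_{rr}=(m-1)g-\lambda$. So the $Y$-component of the $a$-derivative of $|\nabla u_{s,a}|(\varrho_a\theta,z)$ is
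$$
(-u_{rr}-w_r)Y=\bigl(\lambda-(m-1)g-w_r\bigr)Y .
$$
The same formulas hold for the background. The factor $\varrho_a^{m+2}$ has derivative $(m+2)Y$. Hence
\begin{equation}\label{eq:qa}
q_a(s,0)=2\lambda\Bigl(4-m-2\ell+2\lambda\frac{[g]}{[g^2]}-2\frac{\mathcal R_\ell}{[g^2]}\Bigr),\qquad \mathcal R_\ell(s):=\bigl[g\,(w_r(1,\cdot)-\ell g)\bigr].
\end{equation}

We claim that $\mathcal R_\ell(0)$ and $\mathcal R_\ell'(0)$ are $O(1/\ell)$. Green's formula in $B$, applied to $wY$ and the harmonic function $r^\ell Y$, gives
$$
w_r(1,z)-\ell g(z)=-\int_0^1r^{\ell+m-1}(w_{zz}+Vw)\,dr .
$$
Therefore
\begin{equation}\label{eq:remainder}
\mathcal R_\ell=-\int_0^1r^{\ell+m-1}\int_\R\bigl(g''w+Vgw-\bar V\bar g\bar w\bigr)\,dz\,dr .
\end{equation}
For large $\ell$, the zeroth-order coefficient of $\mathcal L_\ell$ is at least $2$. The maximum principle then gives $0\le w,\bar w\le\max g$. At $s=0$ we have
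$$
\mathcal L_\ell(w-\bar w)=(V-\bar V)\bar w,\qquad \mathcal L_\ell\,\partial_sw=\lambda_0f''(u_0)\phi\,w,
$$
with boundary values $g-\bar g$ and $\dot g$ at $r=1$. For $0<\delta\le1$ we have $\mathcal L_\ell\operatorname{sech}(\delta z)\ge\operatorname{sech}(\delta z)$. Taking $\delta$ small, we get
$$
|w-\bar w|+|\partial_sw|\le C\operatorname{sech}(\delta z),
$$
with $C$ independent of $\ell$. So the inner integral in \eqref{eq:remainder} and its $s$-derivative at $0$ are bounded uniformly in $r$ and $\ell$. This proves the claim.

Now differentiate \eqref{eq:qa} at $s=0$, where $\lambda_s=0$. By \eqref{eq:transversal}, $\partial_s[g]=\int\dot g$ and $\partial_s[g^2]=2\gamma_0\int\dot g$. Thus
$$
q_{sa}(0,0)=\frac{4\lambda_0^2}{[g^2]^2}\Bigl(\int_\R\dot g\,dz\Bigr)\bigl([g^2]-2\gamma_0[g]\bigr)+O(1/\ell).
$$
The main term does not depend on $\ell$. It is negative by Lemmas~\ref{lem:transversal} and~\ref{lem:pohozaev}.
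\end{proof}

We fix such an $\ell$ and $Y$. Near a point where $\lambda_s>0$, we may use $(\lambda,a)$ as coordinates. In these coordinates $J_\lambda=-P<0$, so the level curve of $J$ through the point is a graph $\lambda=\rho(a)$.

\begin{proposition}\label{prop:concave}
For every $C>0$, there are points $(s,a)$ arbitrarily close to $(0,0)$ at which $\lambda_s>0$ and $\rho''<-C$.
\end{proposition}

\begin{proof}
The form in \eqref{eq:hadamard} is closed, which means that
\begin{equation}\label{eq:closed}
P_s(\lambda_a+q)+Pq_s=P_a\lambda_s .
\end{equation}
Along a level curve, $\rho'=-q$ and $ds/da=-(\lambda_a+q)/\lambda_s$. Using \eqref{eq:closed}, we find
\begin{equation}\label{eq:curvature}
\rho''=-q_a+q_s\frac{\lambda_a+q}{\lambda_s}=-q_a+\frac{P_a}P(\lambda_a+q)-\frac{P_s}P\,\frac{(\lambda_a+q)^2}{\lambda_s}.
\end{equation}
Since $q_s(s,0)=0$, Lemma~\ref{lem:twist} shows that $q_s\ne0$ at all points near $(0,0)$ with $a\ne0$.

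Fix a small interval around $s=0$, and then a small $a\ne0$. By Proposition~\ref{prop:fold}, $\lambda_s(\cdot,a)$ takes both signs on this interval. So it has a zero $s_*$ that is a limit of points where $\lambda_s>0$. At $(s_*,a)$, identity \eqref{eq:closed} gives $\lambda_a+q\ne0$. By \eqref{eq:Ps} and \eqref{eq:curvature}, $\rho''\to-\infty$ along those points.
\end{proof}

\section{Construction of counterexamples}\label{sec:construction}

\subsection{The uniformly convex domains}

Choose $\lambda_0<\lambda'<\hat\lambda<\lambda^*$ and $t_0$ such that $\max\bar u_{\hat\lambda}<t_0<\max u_0$. Put $R=\hat\lambda^{1/2}$ and $\overline U(y)=\bar u_{\hat\lambda}(y/R)$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$, and equal to $1$ on $[\sqrt{\lambda_0}/2,\infty)$. Define
$$
\Gamma(y,a)=|y|^2\bigl(1-2a\chi(|y|)Y(\theta)\bigr).
$$
We have $D_y^2\Gamma=2I+O(|a|)$. So we can fix a small $a_0>0$ and a large $C_0$ such that, for $|a|\le a_0$,
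\begin{itemize}
\item $\Gamma(y,a)\le\lambda'$ implies $|y|<R$;
\item $\Gamma+C_0a^2/2$ has positive definite Hessian in $(y,a)$ for $|y|\le R$.
\end{itemize}

By Proposition~\ref{prop:concave}, there is an arc $\lambda=\rho(a)$ of a level curve $\{J=J_*\}$ on which $\lambda_s>0$ and $\rho''<-C_0$. It is defined on a short compact interval $I\subset(-a_0,a_0)$, and it is as close to $(s,a)=(0,0)$ as we wish. In particular, we may assume that $\lambda_0/2<\rho<\lambda'$ and $\max u_{s,a}>t_0$ along it.

Choose disjoint compact intervals $I_1,\dots,I_k$ in the interior of $I$. Choose a smooth function $\psi$ whose minimum over each $I_i$ is attained only at the midpoint. For small $\eta>0$, define $T$ on $I$, in the coordinates $(\lambda,a)$, by
\begin{equation}\label{eq:j}
J(T(a),a)=J_*+\eta\psi(a)=:j(a).
\end{equation}
As $\eta\to0$, $T\to\rho$ in $C^2(I)$. We fix $\eta$ so small that all the strict inequalities above hold along $\lambda=T(a)$. By making $T''$ very negative just outside $I$, we extend $T$ smoothly to $[-a_0,a_0]$ with
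$$
T''<-C_0,\qquad T<\lambda',\qquad T(\pm a_0)<0 .
$$
For $\eps>0$, set
$$
\Omega_\eps=\{(y,z):\ |\eps z|<a_0,\ \Gamma(y,\eps z)<T(\eps z)\}.
$$
This is a relatively compact sublevel set of a smooth function with positive definite Hessian on $B_R\times(-a_0/\eps,a_0/\eps)$. Hence $\Omega_\eps$ is bounded, smooth and uniformly convex.

For $\eps z=a\in I$, the cross-section of $\Omega_\eps$ is $D_a:=\sqrt{T(a)}K_a$. After rescaling, Lemma~\ref{lem:family} provides a solution $b_a(y)+V_a(y,z)$ of $-\Delta u=f(u)$ in $D_a\times\R$, depending smoothly on $a$. Here $b_a$ is the stable, and hence minimal, solution in $D_a$, and $V_a$ decays exponentially. The linearized operator $L_a$ has kernel $\R\,\partial_zV_a$. It has one negative eigenvalue $-\kappa_a$, with normalized positive eigenfunction $e_a$. Since $\int\nabla b_a\cdot\nabla V_a=\int f(b_a)V_a$, we have
\begin{equation}\label{eq:limit-energy}
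j(a)=\int_{D_a\times\R}\Bigl(\tfrac12|\nabla V_a|^2-F(b_a+V_a)+F(b_a)+f(b_a)V_a\Bigr).
\end{equation}

\subsection{The minimal solution}

As in \cite{Z}, the stable solution of a wider cylinder serves as a global supersolution. We write $\|\cdot\|$ for the $H^1$ norm, and we extend functions by zero outside their domains.

\begin{lemma}\label{lem:minimal}
Problem \eqref{eq:main} in $\Omega_\eps$ has a minimal solution $b^\eps\le\overline U$. There is $c>0$, independent of $\eps$, such that
\begin{equation}\label{eq:coercive}
Q_\eps(\omega):=\int\bigl(|\nabla\omega|^2-f'(b^\eps)\omega^2\bigr)\ge c\|\omega\|^2\qquad\text{for all }\omega\in H^1_0(\Omega_\eps).
\end{equation}
If $\eps\to0$ and $\eps\tau\to a\in\operatorname{int}I$, then $b^\eps(y,\tau+z)\to b_a(y)$ locally uniformly.
\end{lemma}

\begin{proof}
Monotone iteration between $0$ and $\overline U$ gives $b^\eps$. By Theorem~\ref{thm:background}, applied on each slice, $-\Delta-f'(\overline U)$ is coercive on $H_0^1(B_R\times\R)$. Since $f'$ is increasing, \eqref{eq:coercive} follows.

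The functions $b^\eps$ and $\Delta b^\eps$ are uniformly bounded, and the domains are convex. So the $b^\eps$ are uniformly Lipschitz. Any limit $b$ of the translates is a Dirichlet solution in $D_a\times\R$ with $0\le b\le\overline U$. The bounded function $b-b_a$ solves a linear equation $-\Delta h=\tilde c\,h$ with $\tilde c\le f'(\overline U)$. Test it with $h\operatorname{sech}^2(\delta z)$ for small $\delta$. Coercivity then gives $b=b_a$.
\end{proof}

\subsection{Gluing the pulses}

We use the Lyapunov--Schmidt scheme of Floer--Weinstein and Oh \cite{FW,Oh}. Let $M=1+\max\overline U+\sup_{a\in I}\|V_a\|_\infty$. In this subsection we modify $f$ outside $[0,M]$ so that it is positive on $\R$ and $f,f',f''$ are bounded. The functional
$$
\mathcal E(v)=\int_{\Omega_\eps}\Bigl(\tfrac12|\nabla v|^2-F(b^\eps+v)+F(b^\eps)+f(b^\eps)v\Bigr)
$$
is then of class $C^2$ on $H_0^1(\Omega_\eps)$. If $v$ is a critical point, $b^\eps+v$ solves the modified equation. For small $\alpha>0$, the H\"older and Sobolev inequalities give
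\begin{equation}\label{eq:holder}
\|\mathcal E''(v)-\mathcal E''(v')\|\le C\|v-v'\|^\alpha,
\end{equation}
with $C$ independent of $\eps$.

Choose a smooth family of diffeomorphisms $\Psi_a:\overline B\to\overline{D_a}$. Let $\chi_0\in C_c^\infty(-1,1)$ take values in $[0,1]$ and equal $1$ near $0$. For $a=\eps\tau\in\bigcup I_i$, the map
$$
\Theta_\tau(y,z)=\bigl(\Psi_{a+\eps z}\Psi_a^{-1}(y),\ \tau+z\bigr)
$$
sends $D_a\times\{|z|<\eps^{-1/2}\}$ onto $\Omega_\eps\cap\{|z-\tau|<\eps^{-1/2}\}$. It differs from a translation by $O(\sqrt\eps)$ in $C^2$. For a function $h$ on $D_a\times\R$, put $h^\tau=(\chi_0(\sqrt\eps z)h)\circ\Theta_\tau^{-1}$.

Fix a nonempty set $\mathcal A\subset\{1,\dots,k\}$; from now on all indices range over $\mathcal A$. For $\boldsymbol\tau=(\tau_i)$ with $a_i:=\eps\tau_i\in I_i$, define
$$
W=\sum_i(V_{a_i})^{\tau_i},\qquad N_i=(\partial_zV_{a_i})^{\tau_i},\qquad H_i=(e_{a_i})^{\tau_i}.
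$$
For small $\eps$, functions with different indices have disjoint supports. Below, $o(1)$ refers to $\eps\to0$ and is uniform in $\boldsymbol\tau$. By parity, $\int H_iN_i=o(1)$. We subtract an $o(1)$ multiple of $N_i$ from $H_i$ to make this integral vanish. Set
$$
E=\Bigl\{\omega\in H_0^1(\Omega_\eps):\int\omega N_i=0\ \ \forall i\Bigr\},\qquad E_+=\Bigl\{\omega\in E:\int\omega H_i=0\ \ \forall i\Bigr\}.
$$

\begin{lemma}\label{lem:approx}
We have $\mathcal E(W)=\sum_ij(a_i)+o(1)$. In $H^{-1}$,
$$
\mathcal E'(W)=o(1),\qquad \mathcal E''(W)H_i=-\kappa_{a_i}H_i+o(1).
$$
Moreover, there is $c>0$ such that $\mathcal E''(W)[\omega,\omega]\ge c\|\omega\|^2$ on $E_+$ for all small $\eps$.
\end{lemma}

\begin{proof}
It suffices to argue along sequences with $\eps\to0$ on which each $a_i$ converges. We denote the limits again by $a_i$. Pull back by $\Theta_{\tau_i}$ and use Lemma~\ref{lem:minimal}, exponential decay and dominated convergence. The first three assertions then reduce to \eqref{eq:limit-energy} and to the equations for $V_{a_i}$ and $e_{a_i}$.

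If the last assertion fails, there are $\omega_\eps\in E_+$ with $\|\omega_\eps\|=1$ and
\begin{equation}\label{eq:bad}
Q_\eps(\omega_\eps)-\int\bigl(f'(b^\eps+W)-f'(b^\eps)\bigr)\omega_\eps^2\le o(1).
\end{equation}
Along a subsequence, $\omega_\eps(y,\tau_i+z)$ converges weakly to some $\omega_i\in H_0^1(D_{a_i}\times\R)$. This limit is orthogonal to $e_{a_i}$ and to $\partial_zV_{a_i}$. By local compactness and the decay of $V_a$, the integral in \eqref{eq:bad} converges to
$$
\sum_i\int\bigl(f'(b_{a_i}+V_{a_i})-f'(b_{a_i})\bigr)\omega_i^2 .
$$
Since $Q_\eps\ge0$, we have $Q_\eps(\omega_\eps)\ge2Q_\eps(\omega_\eps,\zeta)-Q_\eps(\zeta)$ for every $\zeta$. Take for $\zeta$ a sum of translates of test functions approximating the $\omega_i$. This gives
$$
\liminf Q_\eps(\omega_\eps)\ge\sum_i\int\bigl(|\nabla\omega_i|^2-f'(b_{a_i})\omega_i^2\bigr).
$$
So \eqref{eq:bad} implies $\sum_i\langle L_{a_i}\omega_i,\omega_i\rangle\le0$, which forces every $\omega_i$ to vanish. Then \eqref{eq:bad} gives $Q_\eps(\omega_\eps)\to0$, contrary to \eqref{eq:coercive}.
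\end{proof}

\begin{proposition}\label{prop:glue}
For small $\eps$, the functional $\mathcal E$ has a critical point $W+\omega$ of Morse index $\#\mathcal A$. As $\eps\to0$, we have $\|\omega\|\to0$, and $\eps\tau_i$ tends to the midpoint of $I_i$.
\end{proposition}

\begin{proof}
We have $E=E_+\oplus\operatorname{span}\{H_i\}$. By Lemma~\ref{lem:approx}, the form $\mathcal E''(W)$ is uniformly positive on the first summand and uniformly negative on the second. So it is uniformly invertible on $E$. By \eqref{eq:holder} and the contraction principle, there is a unique small $\omega=\omega(\boldsymbol\tau)\in E$ such that
\begin{equation}\label{eq:projected}
\mathcal E'(W+\omega)=\sum_ic_iN_i
\end{equation}
for some numbers $c_i$. It satisfies $\|\omega\|=o(1)$. By the implicit function theorem, $\omega$ and the $c_i$ are $C^1$ in $\boldsymbol\tau$.

The reduced energy satisfies
$$
\mathcal J(\boldsymbol\tau):=\mathcal E(W+\omega)=\sum_ij(\eps\tau_i)+o(1).
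$$
Let $\boldsymbol\tau$ minimize $\mathcal J$ on $\prod_i\eps^{-1}I_i$. By \eqref{eq:j}, each $\eps\tau_i$ tends to the midpoint of $I_i$. So the minimum is interior for small $\eps$.

Put $\xi_l=\partial_{\tau_l}(W+\omega)$. In $L^2$ we have $\partial_{\tau_l}W=-N_l+o(1)$ and $\partial_{\tau_l}N_i=O(1)$. Differentiating the constraint $\int\omega N_i=0$, we get
\begin{equation}\label{eq:matrix}
\int N_i\,\xi_l=-\delta_{il}\int N_i^2+o(1).
\end{equation}
This matrix is invertible. At the minimum, $0=\partial_{\tau_l}\mathcal J=\sum_ic_i\int N_i\xi_l$. So all $c_i$ vanish, and $v=W+\omega$ is a critical point.

By \eqref{eq:holder}, $\mathcal E''(v)$ is still negative definite on $\operatorname{span}\{H_i\}$ and positive on $E_+$. So the index is at least $\#\mathcal A$. Differentiating \eqref{eq:projected} at the minimum shows that each $\xi_l$ is $\mathcal E''(v)$-orthogonal to $E$. Since $\mathcal E'(v)=0$, the Hessian of $\mathcal J$ exists at the minimum and equals $(\mathcal E''(v)[\xi_i,\xi_l])$. This matrix is therefore nonnegative. Thus $\mathcal E''(v)\ge0$ on $E_+\oplus\operatorname{span}\{\xi_l\}$. By \eqref{eq:matrix}, this space has codimension $\#\mathcal A$, so the index equals $\#\mathcal A$.
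\end{proof}

\subsection{Disconnection of the superlevel set}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Omega=\Omega_\eps$ and $U_i=\Omega_\eps\cap\{\eps z\in\operatorname{int}I_i\}$. For $\mathcal A=\emptyset$, let $u_{\mathcal A}=b^\eps$. This solution is stable and is less than $t_0$ everywhere.

For $\mathcal A\ne\emptyset$, let $u_{\mathcal A}=b^\eps+W+\omega$, with $W+\omega$ as in Proposition~\ref{prop:glue}. It solves the modified equation, whose right-hand side is positive and bounded. The domains are convex and lie in $B_R\times\R$. So $u_{\mathcal A}$ is positive, and it is bounded and Lipschitz uniformly in $\eps$. The functions $b^\eps$ and $W$ are uniformly Lipschitz too, and hence so is $\omega$. Since $\omega\to0$ in $L^2$, it follows that $\omega\to0$ uniformly.

In particular, $0<u_{\mathcal A}<M$ for small $\eps$. So $u_{\mathcal A}$ is a classical solution of the original problem \eqref{eq:main}, with Morse index $\#\mathcal A$. Outside $\bigcup_{i\in\mathcal A}U_i$ we have $W=0$, and therefore
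$$
u_{\mathcal A}\le\max\overline U+o(1)<t_0 .
$$
For $i\in\mathcal A$, the function $u_{\mathcal A}(y,\tau_i+z)$ converges locally uniformly to $b_a+V_a$, where $a$ is the midpoint of $I_i$. The maximum of this limit exceeds $t_0$, so $\{u_{\mathcal A}>t_0\}$ meets $U_i$. There are finitely many sets $\mathcal A$, so one small $\eps$ works for all of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
The functions $u_{\mathcal A}(\sqrt\lambda\,x)$ solve $-\Delta u=\lambda f(u)$ in $\lambda^{-1/2}\Omega$. This dilation preserves uniform convexity and the Morse index. Each component of $\{u_{\mathcal A}>t_0\}$ contains a local maximum. Take $\mathcal A=\{1,\dots,k\}$ for (i), $\mathcal A=\{1,2\}$ for (ii), and the $k$ singletons for (iii).
\end{proof}

\end{document}
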